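\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bl}{\mathrm{Bl}}

\begin{document}

\title{On uniform rationality of resolved nodal cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Bogomolov and B\"ohning that the small algebraic resolutions and the big resolutions of a nodal cubic threefold are \emph{uniformly rational}, that is, covered by Zariski open subsets of $\IA^3$. The cubic minus one node is a union of four affine hypersurfaces $uv=f(x,y)$, and all the required charts come from this equation by explicit substitutions. Neither the classification of nodal cubics nor the invariance of uniform rationality under blowing up is used.
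\end{abstract}

\maketitle

\section{Introduction}\label{sIntroduction}

We work over $\CC$. Borrowing a word from \cite{BHSV08}, we call a point of an $n$-dimensional variety \emph{plain} if it has a Zariski neighborhood isomorphic to an open subset of $\IA^n$. A variety all of whose points are plain is \emph{uniformly rational}. The notion goes back to a problem of Gromov \cite[p.~885]{Gro89}.

\begin{question}\label{qGromov}
Is every smooth complete rational variety uniformly rational?
\end{question}

A weaker property, uniform retract rationality, always holds \cite{Ban24}, while counterexamples in dimension at least $4$ are claimed in the preprint \cite{Kar18}. For threefolds, Bogomolov and B\"ohning gave a positive answer for the small algebraic resolutions and the big resolutions of nodal cubics in $\PP^4$ \cite[Theorems 3.10 and 3.12]{BB14}. Their result has since been applied to quartic double solids \cite{CZ24}.

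They offer two proofs for small resolutions. Both rest on the work of Finkelnberg and Werner on the classification of nodal cubics \cite{FW89}, and on the theorem that blowing up a smooth center preserves uniform rationality (\cite{Gro89}, \cite{BHSV08}, \cite[Proposition 2.6]{BB14}). For big resolutions they use these results together with a conic bundle, and lift automorphisms of its degenerate fibers by means of a group scheme. The purpose of this note is to show that all of this can be replaced by three changes of variables and one computation of intersection numbers.

The plan is as follows. Section \ref{sGeneral} records two elementary properties of the hypersurfaces $uv=f(x,y)$. In Section \ref{sCubics} we cover a nodal cubic, minus one node, by such hypersurfaces. A single substitution then settles the big resolution. For a small resolution we show that algebraicity forces $f$ to factor, after which the resolution is itself locally of the form $uv=f(x,y)$. The outcome is Theorem \ref{tMain}, in which the type of the resolution may vary from node to node.

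\section{General facts on suspensions}\label{sGeneral}

\begin{definition}\label{dSuspension}
The \emph{suspension} of a nonzero polynomial $f\in\CC[x,y]$ is the threefold
\[
S_f=\{(x,y,u,v)\in\IA^4 \mid uv=f(x,y)\}.
\]
\end{definition}

It is irreducible, since $uv-f$ is linear in $u$ with coprime coefficients. Its singular locus is given by $u=v=f=f_x=f_y=0$.

\begin{proposition}\label{pSuspension}
Every smooth point of $S_f$ is plain.
\end{proposition}

\begin{proof}
Where $u\neq0$ we can solve for $v$, and where $v\neq 0$ we can solve for $u$, so all such points are plain. Let $p$ be a smooth point with $u=v=0$. One of the partial derivatives of $f$ is nonzero at $p$, say $f_x$. The map
\[
(x,\,y,\,u,\,v)\longmapsto\Bigl(x+v,\;y,\;u+\frac{f(x+v,y)-f(x,y)}{v},\;v\Bigr)
\]
is a polynomial automorphism of $\IA^4$ preserving $uv-f$. It takes $p$ to a point whose $u$-coordinate is $f_x(p)\neq0$.
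\end{proof}

\begin{remark}\label{rKZ}
The automorphism just used is well known. It is one of those with which Kaliman and Zaidenberg prove the much stronger fact that $\mathrm{Aut}(S_f)$ is infinitely transitive on the smooth locus for nonconstant $f$ \cite[Section 5]{KZ99}. The same shift of a variable drives the proof of the blow-up theorem in \cite[Section 4]{BHSV08}. Coverings of other projective varieties by suspensions occur in \cite{MPS16}.
\end{remark}

\begin{proposition}\label{pFactor}
Let $f=f_1f_2$. The blow-up of $S_f$ in the ideal $(u,f_1)$ is an isomorphism over the smooth locus of $S_f$, and it is covered by two open subsets isomorphic to $S_{f_2}$ and $S_{f_1}$. In particular, its smooth points are plain.
\end{proposition}

\begin{proof}
By the relation $uv=f_1f_2$, the ideal is invertible wherever one of $u,v,f_1,f_2$ is nonzero. The remaining points of $S_f$ are singular.

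The two standard charts of the blow-up arise by adjoining $s=u/f_1$, respectively $s'=f_1/u$, to $\CC[S_f]$. On the first chart $u=sf_1$, so its coordinate ring is generated by $x,y,s,v$, and $sv=f_2$. It is thus a closed three-dimensional subvariety of the irreducible threefold $S_{f_2}$, hence equal to it. On the second chart $v=s'f_2$, the generators are $x,y,u,s'$, and $us'=f_1$, which gives $S_{f_1}$ in the same way. Now apply Proposition \ref{pSuspension}.
\end{proof}

\section{Resolutions of nodal cubic threefolds}\label{sCubics}

\subsection{Conventions. Affine charts}\label{ssCharts}

Let $Y\subset\PP^4$ be a nodal cubic. This means that $Y$ is singular, and that each singular point has the equation $ab=cd$ in suitable local analytic coordinates $a,b,c,d$ on $\PP^4$. The \emph{big resolution} of such a node is its blow-up, with exceptional divisor $\PP^1\times\PP^1$. The two \emph{small resolutions} are obtained from it, in the analytic category, by contracting one of the two rulings. In any coordinates as above, they are the blow-ups of the ideals $(a,c)$ and $(a,d)$.

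An \emph{algebraic resolution} of $Y$ is a proper morphism of algebraic varieties $\pi:X\to Y$ which is an isomorphism over the smooth locus and agrees analytically with one of these three resolutions near each node. We do not ask that $X$ be projective. A holomorphic rational map between smooth varieties is regular, so:
\begin{itemize}
\item[$(*)$] two algebraic resolutions of a Zariski neighborhood of a node which agree analytically near that node are isomorphic, as algebraic varieties, over a smaller Zariski neighborhood.
\end{itemize}

As in \cite{FW89} and \cite{BB14}, we look at $Y$ from one of its nodes $O$. Choose homogeneous coordinates such that $O=(0:0:0:0:1)$ and
\[
Y=\{T_4F_2=F_3\},\qquad F_2=T_0T_3+T_1T_2,
\]
where $F_3$ is a cubic form in $T_0,\dots,T_3$. Since $Y$ is irreducible, $F_3$ cuts out a curve $C$ of bidegree $(3,3)$ on the quadric $Q=\{F_2=0\}\subset\PP^3$. The surface
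\[
Z=Y\cap\{F_2=0\}
\]
is the cone over $C$ with vertex $O$, and projection from $O$ is an isomorphism $Y\setminus Z\simeq\PP^3\setminus Q$. In particular, all nodes lie on $Z$.

The permutations of $T_0,\dots,T_3$ preserving $F_2$ act transitively on these four variables. When studying a given point of $\PP^3$, or of $Y\setminus\{O\}$, we may therefore assume that $T_0\neq0$ there. The functions
\[
x=T_1/T_0,\qquad y=T_2/T_0,\qquad v=F_2/T_0^2=T_3/T_0+xy
\]
are coordinates on $\{T_0\neq0\}\subset\PP^3$. Define polynomials $f\neq 0$ and $g$ by
\[
F_3/T_0^3=f(x,y)+v\,g(x,y,v).
\]
In this chart $Q=\{v=0\}$ and $C=\{v=f=0\}$.

\begin{lemma}\label{lChart}
There is an isomorphism $Y\cap\{T_0\neq0\}\simeq S_f$ under which $Z$ corresponds to $\{v=f=0\}$. Consequently every smooth point of $Y$ is plain.
\end{lemma}

\begin{proof}
With $w=T_4/T_0$, the equation of $Y$ reads $wv=f+vg$. Replace the coordinate $w$ by $u=w-g(x,y,v)$. The last assertion follows from Proposition \ref{pSuspension}.
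\end{proof}

\subsection{Big resolutions}\label{ssBig}

\begin{proposition}\label{pBig}
For any node $O$, every point of the exceptional divisor of $\Bl_O(Y)$ is plain.
\end{proposition}

\begin{proof}
The point corresponds to a point of $Q$, and we may assume that $T_0\neq0$ there. It then lies in the chart of $\Bl_O(\PP^4)$ with coordinates $x,y,v$ and $t=T_0/T_4$. In this chart the exceptional divisor is $t=0$, and $\Bl_O(Y)$ has the equation $v=t(f+vg)$, that is,
\[
(1-tg)\,v=t\,f(x,y).
\]
Keeping $x,y,v$, substitute
\[
\tau=\frac{t}{1-tg},\qquad t=\frac{\tau}{1+\tau g}.
\]
This is an isomorphism between the open subsets $\{1-tg\neq0\}$ and $\{1+\tau g\neq0\}$ of $\IA^4$, the first of which contains $\{t=0\}$. It turns the equation into $v=\tau f(x,y)$, which defines a graph over the affine space with coordinates $x,y,\tau$.
\end{proof}

A chart of a similar shape is written down for one particular surface at the end of \cite[Section 3]{BHSV08}.

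\subsection{Algebraic small resolutions}\label{ssSmall}

In this subsection $\pi:X\to Y$ is an algebraic resolution which is small over a node $P$, and $\Gamma=\pi^{-1}(P)\simeq\PP^1$. The next lemma holds for every choice of $O$, including $O=P$.

\begin{lemma}\label{lTwo}
At least two irreducible components of $Z$ pass through $P$.
\end{lemma}

\begin{proof}
For a nonzero form $G$ in $T_0,\dots,T_3$, let $(G)$ be the divisor of its pullback to $X$. Since $\pi$ contracts $\Gamma$, we have $(G)\cdot\Gamma=0$.

Because $X$ is algebraic, it contains a prime divisor $D$ with $D\cdot\Gamma>0$. Indeed, on an affine open subset meeting $\Gamma$, choose a regular function which vanishes at a point $p\in\Gamma$ but not identically on $\Gamma$. Let $D$ be the closure of a component through $p$ of its zero set.

Suppose that at most one component of $Z$ passes through $P$. No divisor of $X$ is contracted to $P$, so at most one prime component of $(F_2)$ meets $\Gamma$. As $(F_2)\cdot\Gamma=0$, it follows that \emph{every} prime component of $(F_2)$ has degree $0$ on $\Gamma$. Hence $D$ is not one of them, and it meets the complement
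\[
X\setminus\pi^{-1}(Z)\simeq\PP^3\setminus Q
\]
of the support of $(F_2)$. There it is cut out by an irreducible form $G$. Thus $(G)-D$ is a combination of components of $(F_2)$, and $D\cdot\Gamma=(G)\cdot\Gamma=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lSecond}
The cubic $Y$ has a node other than $P$.
\end{lemma}

\begin{proof}
Take $O=P$. By Lemma \ref{lTwo} the curve $C$ has at least two components. It is connected, since two disjoint curves on $\PP^1\times\PP^1$ consist of lines of one and the same ruling, while $C$ has bidegree $(3,3)$. So two components of $C$ meet, and we may assume that they do so at a point $(x_0,y_0)$ of the chart $T_0\neq0$ of $Q$. Then $f$, $f_x$ and $f_y$ vanish there, and $(x_0,y_0,0,0)$ is a singular point of $S_f\subset Y\setminus\{O\}$.
\end{proof}

\begin{proposition}\label{pSmall}
Every point of $\Gamma$ is plain.
\end{proposition}

\begin{proof}
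By Lemma \ref{lSecond} we can choose $O\neq P$, and by Lemma \ref{lChart} we can regard $P$ as a singular point $(x_0,y_0,0,0)$ of $S_f$. The components of $Z\cap S_f=\{v=f=0\}$ correspond to the irreducible factors of $f$. Lemma \ref{lTwo} therefore gives a factorization into polynomials
\[
f=f_1f_2,\qquad f_1(x_0,y_0)=f_2(x_0,y_0)=0 .
\]
The quadratic part $du\,dv-df_1\,df_2$ of the equation $uv-f_1f_2$ at the node $P$ has rank $4$. Hence $u,v,f_1,f_2$ are local analytic coordinates at $P$, and the two small resolutions of $P$ are the blow-ups of $(u,f_1)$ and $(u,f_2)$. After exchanging $f_1$ and $f_2$ if necessary, $X$ agrees analytically with the first. By $(*)$, it is isomorphic to this blow-up over a Zariski neighborhood of $P$. Since $X$ is smooth, Proposition \ref{pFactor} applies.
\end{proof}

\begin{remark}\label{rEarlier}
The closest earlier argument is \cite[Subsection 3.3]{BB14}, and the idea of using two components of $C$ through the image of $P$ is taken from there. That argument blows up the two components one after the other and invokes the blow-up theorem. The existence of the components is supplied by the criterion for a nodal cubic to have a projective small resolution (\cite[Theorem 8.1]{Wer87}, \cite[Lemma 2.4]{FW89}). Lemma \ref{lTwo} is a weak local form of one direction of this criterion. Its proof is the argument behind Nagata's criterion for factoriality, phrased with intersection numbers.
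\end{remark}

\subsection{Conclusion}\label{ssConclusion}

We can now collect the three cases.

\begin{theorem}\label{tMain}
Let $Y\subset\PP^4$ be a nodal cubic threefold.
\begin{itemize}
\item[(1)] For every node $O$, the blow-up $\Bl_O(Y)$ is uniformly rational in a Zariski neighborhood of its exceptional divisor.
\item[(2)] Every algebraic resolution $X\to Y$, big or small over each node, is uniformly rational. In particular this holds for the big resolution of $Y$ and for all its small algebraic resolutions, projective or not.
\end{itemize}
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{pBig}, because plain points form an open set. For (2), a point of $X$ over the smooth locus of $Y$ is plain by Lemma \ref{lChart}. A point over a node is plain by $(*)$ and Proposition \ref{pBig} if the resolution is big there, and by Proposition \ref{pSmall} if it is small.
\end{proof}

\end{document}
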